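# Crepant resolutions of toric complete intersections by a parity argument

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Dais, Haase and Ziegler that every toric local complete intersection singularity has a torus-equivariant projective crepant resolution. Earlier proofs rely on Nakajima's classification of these singularities. We replace the classification by a parity argument on the exponents of the defining equations, and then write the resolution down explicitly.

## 1. Introduction

Let $N$ and $M$ be dual lattices of rank $d$, and let $\sigma\subset N_{\mathbb R}$ be a strongly convex rational polyhedral cone. Put $S=\sigma^\vee\cap M$ and $X=\operatorname{Spec}\mathbb C[S]$.

**Theorem** (Dais–Haase–Ziegler [3]). *If $X$ is a local complete intersection (l.c.i.), then there is a torus-equivariant projective birational morphism $\pi\colon Y\to X$ with $Y$ smooth and $K_Y=\pi^*K_X$. It is an isomorphism over the smooth locus of $X$.*

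### Previous proofs

Dais, Henk and Ziegler [5] proved the case of abelian quotient singularities, using Watanabe's classification [12]. The general proof in [3] has two parts.

1. Nakajima's classification [11, Theorem 1.5], the main result of a fourteen-page paper, is quoted. It says that $\sigma$ is the cone over an iterated truncated prism.
2. These polytopes are triangulated by pulling lattice points. One shows that pulling preserves coherence, and that an empty simplex in a prism over a unimodular simplex is unimodular.

The simplest treatment of the second part that I know is the "chimney" construction of Haase, Paffenholz, Piechnik and Santos [9, §2]. To obtain the Theorem from it, one still needs the first part. Dais and Henk [4] describe the equations of $X$, also starting from Nakajima's classification.

### What is new

The new contribution is a proof that assumes no classification theorem and no existence theorem for triangulations. Its main point is a direct argument for the following fact:

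> If $X\subset\mathbb C^n$ is a normal toric complete intersection defined by binomials, one can choose a term from each binomial so that the product of the chosen terms is squarefree.

Normality gives one membership in $S$ (Lemma 1), and reduction modulo 2 then gives the fact (Lemma 2). A dimension count makes the equations triangular (Lemma 3). These three short arguments replace the whole of the first part above.

For the second part, Lemma 4 proves the known chimney statement by giving the cones and the convex function explicitly. Neither pulling nor an analysis of empty simplices is needed. The sources of the ideas are credited in §5.

### Standard facts used

From commutative algebra we use the Jacobian criterion, Krull's height theorem and the graded Nakayama lemma. We also use that being a complete intersection does not depend on the presentation of a local ring as a quotient of a regular one [10, Theorem 21.2].

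From toric geometry we use the usual dictionary [1]. Call a full-dimensional cone **good** if it is the support of a fan $\Sigma$ with these properties:

- **(a)** Every maximal cone of $\Sigma$ is generated by a lattice basis.
- **(b)** Some integral linear form $\eta$ equals $1$ on all primitive ray generators of $\Sigma$.
- **(c)** Some convex function $\psi$, integral on lattice points, has the maximal cones of $\Sigma$ as its domains of linearity.

If $\sigma$ is good, then $X_\Sigma\to X$ is a resolution by (a), crepant by (b), and projective by (c). A smooth face of $\sigma$ contains no lattice points with $\eta=1$ other than its generators, so it is not subdivided. The morphism is therefore an isomorphism over the smooth locus.

To verify (c) for a continuous function that is linear on each cone, it suffices to check strict convexity across each wall between two maximal cones [1, §6.1].

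If $\sigma$ is not full-dimensional, then $X$ is the product of a torus and a smaller toric l.c.i., and it is enough to resolve the latter. So we assume $\dim\sigma=d\ge1$, and we prove that $\sigma$ is good.

## 2. The equations

Choose nonzero generators $h_1,\dots,h_n$ of the monoid $S$. They embed $X$ in $\mathbb C^n$ with codimension $c=n-d$. Grade $\mathbb C[x_1,\dots,x_n]$ by $\deg x_j=h_j$, and let $L$ be the kernel of the surjection $\mathbb Z^n\to M$, $e_j\mapsto h_j$.

An interior lattice point of $\sigma$ pairs positively with every $h_j$. Hence it defines a positive $\mathbb Z$-grading, the origin lies in $X$, and

$$L\cap\mathbb Z_{\ge0}^n=\{0\}.\tag{1}$$

The ideal $I$ of $X$ is generated by the binomials $x^a-x^b$ with $a-b\in L$. Since $X$ is a complete intersection at the origin, $I/(x_1,\dots,x_n)I$ has dimension $c$. By the graded Nakayama lemma, $c$ of the binomials generate:

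$$I=(f_1,\dots,f_c),\qquad f_i=x^{a_i}-x^{b_i}.$$

The exponent vectors $a_i$ and $b_i$ are nonzero by (1).

The vectors $a_i-b_i$ generate the group $L$. Indeed, let $L'\subseteq L$ be the subgroup they generate. The natural map $\mathbb C[x]\to\mathbb C[\mathbb Z^n/L']$ kills every $f_i$. It therefore kills every $x^a-x^b$ with $a-b\in L$, which gives $L'=L$.

**Lemma 1.** *The element $m=\sum_{j=1}^n h_j-\sum_{i=1}^c\deg f_i$ lies in $S$.*

*Proof.* Let $v$ generate a ray $\rho$ of $\sigma$. Define $p\in\mathbb C^n$ by $p_j=1$ if $\langle h_j,v\rangle=0$, and $p_j=0$ otherwise. This is the distinguished point of the smooth open subset $U_\rho\cong\mathbb C\times(\mathbb C^*)^{d-1}$ of $X$.

By the Jacobian criterion, some $c\times c$ minor of $(\partial f_i/\partial x_j)$ is nonzero at $p$. If $J$ is its set of columns, this minor is homogeneous of degree $\sum_i\deg f_i-\sum_{j\in J}h_j$. A monomial that is nonzero at $p$ has degree orthogonal to $v$. Hence

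$$\langle m,v\rangle=\sum_{j\notin J}\langle h_j,v\rangle\ge0.$$

This holds for every ray, so $m\in\sigma^\vee\cap M=S$. ∎

By Lemma 1 we may choose a monomial $x^{a_0}$ of degree $m$. Write $\mathbf 1=(1,\dots,1)$.

**Lemma 2 (parity).** *After exchanging $a_i$ and $b_i$ for some indices $i\geq 1$, we have*

$$a_0+a_1+\dots+a_c=\mathbf 1.$$

*Proof.* By the definition of $m$, the vector $\mathbf 1-(a_0+\dots+a_c)$ lies in $L$. So there are integers $k_i$ with

$$\mathbf 1=a_0+\sum_{i=1}^c\bigl((1-k_i)\,a_i+k_i\,b_i\bigr).$$

Exchanging $a_i$ and $b_i$ replaces $k_i$ by $1-k_i$, so we may assume that every $k_i$ is even. Then every coordinate of $a_0+\dots+a_c$ is odd. Being nonnegative, it is at least $1$. Thus $a_0+\dots+a_c-\mathbf 1$ lies in $L\cap\mathbb Z^n_{\ge0}$, and it is zero by (1). ∎

Consequently there is a partition $\{1,\dots,n\}=A_0\sqcup A_1\sqcup\dots\sqcup A_c$ with $x^{a_i}=\prod_{j\in A_i}x_j$.

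**Lemma 3.** *After renumbering the equations, each $b_i$ is supported on $A_0\cup\dots\cup A_{i-1}$.*

*Proof.* For $i,k\in\{1,\dots,c\}$, draw an arrow $i\to k$ if $x^{b_i}$ and $x^{a_k}$ share a variable. It suffices to show that this directed graph has no cycle.

Suppose there is a cycle through $r\ge1$ distinct vertices, and choose a shared variable for each of its arrows. Setting these $r$ variables to zero kills both terms of $f_i$ for every $i$ on the cycle. So these variables and the other $c-r$ equations define a closed subset $Z\subseteq X$.

The set $Z$ contains the origin and is defined in $\mathbb C^n$ by $c$ equations, so $\dim Z\ge n-c=d$. Since $X$ is irreducible of dimension $d$, we get $Z=X$. This is impossible, because the point $(1,\dots,1)$ lies in $X$ and not in $Z$. ∎

## 3. The subdivision

Let $\tau$ be a full-dimensional cone with lattice $\Lambda$. Let $\ell$ be a nonzero integral linear form that is nonnegative on $\tau$. Define

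$$\tau_\ell=\{(y,t):\ y\in\tau,\ 0\le t\le\ell(y)\},$$

with lattice $\Lambda\oplus\mathbb Z$.

**Lemma 4.** *If $\tau$ is good, then so is $\tau_\ell$.*

*Proof.* Let $\Sigma,\eta,\psi$ satisfy (a)–(c) for $\tau$. For each primitive ray generator $v$ of $\Sigma$, let $\lambda_v\geq 0$ be the function that is linear on each cone, equals $1$ at $v$, and vanishes at the other ray generators. Then $\ell=\sum_v\ell(v)\lambda_v$ on $\tau$, with $\ell(v)\in\mathbb Z_{\ge0}$. Adding one copy of a $\lambda_v$ at a time gives functions

$$0=g_0\le g_1\le\dots\le g_s=\ell,$$

where each difference $g_k-g_{k-1}$ is one of the $\lambda_v$.

The $g_k$ are linear on each cone $\delta\in\Sigma$. Cut the part of $\tau_\ell$ over $\delta$ by the hyperplanes $t=g_k(y)$. These subdivisions agree over common faces, so they form a fan with support $\tau_\ell$. Its maximal cones are the layers

$$\{(y,t):\ y\in\delta,\ g_{k-1}(y)\le t\le g_k(y)\},$$

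where $\delta$ is maximal and $g_k-g_{k-1}=\lambda_v$ for a generator $v$ of $\delta$.

Such a layer is generated by the vectors

$$(v,\,g_{k-1}(v)),\qquad (v,\,g_{k-1}(v)+1),\qquad (u,\,g_{k-1}(u)),$$

where $u$ runs over the other generators of $\delta$. Indeed, the coefficients of $(y,t)$ with respect to these vectors are $g_k(y)-t$, $\ t-g_{k-1}(y)$ and $\lambda_u(y)$. The first two vectors differ by $(0,1)$, and the generators of $\delta$ form a basis of $\Lambda$. So the vectors form a basis of $\Lambda\oplus\mathbb Z$, which proves (a). The form $(y,t)\mapsto\eta(y)$ equals $1$ on all of them, which proves (b).

For (c), take a large integer $C$ and put

$$\Psi(y,t)=C\,\psi(y)+\sum_{k=0}^s|t-g_k(y)|.$$

This function is linear on each layer and integral on lattice points. Consider a wall between two layers.

- If both layers lie over the same $\delta$, the wall lies in a hyperplane $t=g_k(y)$. Over $\delta$ every summand is convex, and $|t-g_k(y)|$ is strictly convex across the wall.
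- If they lie over different maximal cones, then $\psi(y)$ is strictly convex across the wall. So is $\Psi$ once $C$ is large enough.

There are finitely many walls, so one $C$ works for all of them. ∎

## 4. Proof of the Theorem

We have $M=\mathbb Z^n/L$, and the vectors $a_i-b_i$ generate $L$. So the coordinates $w_j=\langle h_j,\cdot\rangle$ identify $N$ with the lattice of integer solutions of

$$\sum_{j\in A_i}w_j=b_i\cdot w\qquad(i=1,\dots,c),\tag{2}$$

and they identify $\sigma$ with the cone of nonnegative real solutions.

Start with the orthant $\mathbb R_{\ge0}^{A_0}$, which is good, and adjoin the blocks of coordinates $A_1,\dots,A_c$ in order. By Lemma 3, the right side of the $i$-th equation is an integral linear form $\beta$ in the coordinates already present. It is nonnegative on the cone built so far, because $b_i\ge0$.

Call the new coordinates $t_1,\dots,t_q$, and use (2) to eliminate $t_q=\beta-t_1-\dots-t_{q-1}$. On the lattice, $t_1,\dots,t_{q-1}$ are then arbitrary integers. The conditions $t_1,\dots,t_q\ge0$ become

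$$0\le t_1\le\beta,\qquad 0\le t_2\le\beta-t_1,\qquad\dots,\qquad 0\le t_{q-1}\le\beta-t_1-\dots-t_{q-2}.$$

Each upper bound is nonnegative under the preceding conditions. None is identically zero, since $\sigma$ is full-dimensional in $N_{\mathbb R}$.

Adjoining the block therefore amounts to $q-1$ operations $\tau\mapsto\tau_\ell$. By Lemma 4, $\sigma$ is good, and the Theorem follows. ∎

## 5. Remarks and sources of the ideas

**Nakajima polytopes.** The cones over Nakajima polytopes are those obtained from a ray by operations $\tau\mapsto\tau_\ell$. Orthants are among them: take $\ell$ to be a coordinate. So §§2 and 4 also reprove the difficult direction of Nakajima's classification. Lemma 4 gives the polytope form of the Theorem stated in [3], that every Nakajima polytope has a coherent unimodular triangulation.

**Sources.**

- Lemma 1 is an elementary form of the adjunction formula, since $m$ is the degree of the generator of the canonical module of $X$.
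- Lemma 2 was suggested by Fedder's criterion [7]. In characteristic 2, it says that a complete intersection is $F$-pure at the origin exactly when $f_1\cdots f_c$ has a squarefree term. The proof above does not use this criterion. In codimension two, Dueck, Hoşten and Sturmfels [6, §2] found coprime squarefree terms by rounding a half-integral vector and analysing Gale diagrams.
- The dimension count in Lemma 3 is the one underlying the mixed dominating matrices of Fischer and Shapiro [8].
- The induction over truncated prisms, and the statement of Lemma 4, come from [3] and [9]. The layers are a stacked version of the classical staircase triangulation of a prism [2, §6.2].

## References

1. D. Cox, J. Little, H. Schenck, *Toric Varieties*, Graduate Studies in Mathematics 124, AMS, 2011.
2. J. A. De Loera, J. Rambau, F. Santos, *Triangulations: Structures for Algorithms and Applications*, Springer, 2010.
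3. D. I. Dais, C. Haase, G. M. Ziegler, All toric local complete intersection singularities admit projective crepant resolutions, *Tohoku Math. J.* 53 (2001), 95–107; arXiv:math/9812025.
4. D. I. Dais, M. Henk, On the equations defining toric l.c.i.-singularities, *Trans. Amer. Math. Soc.* 355 (2003), 4955–4984.
5. D. I. Dais, M. Henk, G. M. Ziegler, All abelian quotient c.i.-singularities admit projective crepant resolutions in all dimensions, *Adv. Math.* 139 (1998).
6. P. Dueck, S. Hoşten, B. Sturmfels, Normal toric ideals of low codimension, arXiv:0801.3826.
7. R. Fedder, $F$-purity and rational singularity, *Trans. Amer. Math. Soc.* 278 (1983), 461–480.
8. K. G. Fischer, J. Shapiro, Mixed matrices and binomial ideals, *J. Pure Appl. Algebra* 113 (1996), 39–54.
9. C. Haase, A. Paffenholz, L. C. Piechnik, F. Santos, Existence of unimodular triangulations — positive results, *Mem. Amer. Math. Soc.* 270 (2021), no. 1321; arXiv:1405.1687.
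10. H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.
11. H. Nakajima, Affine torus embeddings which are complete intersections, *Tohoku Math. J.* 38 (1986), 85–98.
12. K. Watanabe, Invariant subrings which are complete intersections, I, *Nagoya Math. J.* 77 (1980), 89–98.
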